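\documentclass[11pt,twoside]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\calclayout

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\textup{CH}}
\newcommand{\DCH}{\textup{DCH}}
\newcommand{\NS}{\textup{NS}}
\newcommand{\End}{\textup{End}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\GL}{\textup{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[]{VOISIN'S CONJECTURE ON CONSTANT CYCLE SUBVARIETIES FOR SYMPLECTIC TORUS QUOTIENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

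\begin{abstract}
We show that Voisin's conjecture on constant cycle subvarieties of hyperkähler manifolds does not extend to primitive symplectic varieties, and we determine all symplectic quotients of abelian varieties for which it holds. For these, the conjecture in codimension one implies it in every codimension. It is true in dimension four and has counterexamples in each higher even dimension. We also construct primitive symplectic varieties of arbitrarily large dimension $2n$ in which every constant cycle subvariety has dimension less than $2\sqrt n+1$.
\end{abstract}
\maketitle

\section{Introduction}
Rational equivalence of points on a symplectic variety is constrained by the symplectic form. Let $X$ be a projective symplectic variety of dimension $2n$, and let $S_iX$ be the set of points whose orbit under rational equivalence contains a subvariety of dimension $i$. Mumford's theorem bounds the dimension of $S_iX$ by $2n-i$. For hyperkähler manifolds, Voisin \cite[Conj.\ 0.4]{VoisinRemarks} conjectured that the bound is attained, that is, that for all $0\le i\le n$ one has
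\begin{equation}
S_iX \textup{ contains a subvariety of codimension } i. \tag{V$_i$}
\end{equation}
For $i=n$ this asks for a constant cycle Lagrangian.

Much of the theory of hyperkähler manifolds carries over to primitive symplectic varieties \cite{BakkerLehn}, including the deformation theory of uniruled divisors \cite{LMP}. This raises the question whether Voisin's conjecture does as well. By the decomposition theorem \cite{HoeringPeternell}, a projective primitive symplectic variety is a finite quotient either of a product of irreducible symplectic varieties or of an abelian variety. In the first case the conjecture is inherited from the factors. In this paper we settle the second case.

Let $A$ be an abelian variety of dimension $2n$ with Lie algebra $V$, and let $G$ be a finite group of automorphisms of the variety $A$. Write
\[
R\coloneqq \Bigl(\bigwedge\nolimits^{\!*} V^\vee\Bigr)^G
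\]
for the algebra of invariant holomorphic forms. We call $X=A/G$ a \textit{symplectic torus quotient} if $R^1=0$ and $R^2$ is spanned by a non-degenerate form $\sigma$. Then $X$ is a primitive symplectic variety.

\begin{thm}[see Theorem \ref{thm:main}]
\label{thm:intro}
For a symplectic torus quotient $X=A/G$ the following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $X$ satisfies \textup{(V$_i$)} for all $0\le i\le n$.
\item $X$ satisfies \textup{(V$_1$)}.
\item There is a $\sigma$-orthogonal decomposition $V=V_1\oplus\dots\oplus V_s$ into Lie algebras of abelian subvarieties such that every element of $R$ is a polynomial in the components $\sigma_1,\dots,\sigma_s$ of $\sigma$.
\end{enumerate}
\end{thm}

The proof rests on the following observation. If a divisor is swept out by constant cycle curves, then the symplectic transvections along their tangent vectors fix every invariant form. These transvections generate a product of symplectic groups, which leads to (iii). Conversely, (iii) forces $A$ to be isogenous to a product of abelian surfaces, and zero-cycles on $X$ are controlled by the associated Kummer surfaces.

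Condition (iii) holds with $s=1$ when $R=\C[\sigma]$, which has the following consequence.

\begin{cor}[see Corollaries \ref{cor:four} and \ref{cor:isv}]
Voisin's conjecture holds for all four-dimensional symplectic torus quotients. It also holds for every projective irreducible symplectic variety which is birational to a finite quotient of an abelian variety.
\end{cor}

In general, the answer to the question above is negative.

\begin{thm}[see Proposition \ref{prop:alt} and Theorem \ref{thm:small}]
There are simply connected symplectic torus quotients $X$ with terminal singularities of the following two kinds.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every $n\ge3$, one of dimension $2n$ for which \textup{(V$_1$)} fails.
\item For every $n=2^m\ge 8$, one of dimension $2n$ in which the dimension $k$ of any constant cycle subvariety satisfies $k(k-1)\le 4n-2$. In particular, $X$ contains no constant cycle Lagrangian. It can be chosen to admit a Lagrangian fibration.
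\end{enumerate}
\end{thm}

These counterexamples are singular and are not irreducible symplectic. We do not settle Voisin's original conjecture for hyperkähler manifolds.

\subsection*{Relation to other work}
Voisin \cite{VoisinRemarks} verified her conjecture for several families, among them Hilbert schemes of K3 surfaces, and Shen, Yin, and Zhao \cite{ShenYinZhao} proved it for moduli spaces of stable objects on K3 surfaces. Closest to our setting are Lin's study of generalized Kummer varieties \cite{LinKummer} and the work of Mongardi, Pacienza, and Pertusi \cite{MPP} on sheaves on abelian surfaces. Lin \cite{LinLagrangian} also proved that a projective hyperkähler manifold with a Lagrangian fibration contains a constant cycle Lagrangian. Our second series of examples shows that this theorem does not extend to primitive symplectic varieties either. Lehn, Mongardi, and Pacienza \cite{LMP} constructed uniruled divisors, and hence obtained (V$_1$), on deformations of singular moduli spaces.

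Two ingredients below are adapted from the literature. Lemma \ref{lem:cone} is a variant of the classical description of groups generated by transvections \cite{McLaughlin}. The use of O'Sullivan's theorem in Lemma \ref{lem:bloch} follows Vial's approach to Bloch's conjecture for abelian varieties \cite{Vial}.

\subsection*{Notations and conventions}
Varieties are complex and irreducible, and Chow groups have rational coefficients. Unless stated otherwise, $X=A/G$ is a symplectic torus quotient of dimension $2n$ and $p\colon A\to X$ is the quotient map. For $x,y\in A$ we write $x\sim y$ if $[p(x)]=[p(y)]$ in $\CH_0(X)$. Contraction with a vector $\xi$ is denoted by $\iota_\xi$. Orthogonal complements in $V$ are taken with respect to $\sigma$.

\section{Constant Cycle Curves and Transvections}
\label{sec:cc}
\begin{definition}
A subvariety $F\subset X$ is a \textit{constant cycle subvariety} if any two of its points have the same class in $\CH_0(X)$.
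\end{definition}
By \cite[Ex.\ 1.7.6]{Fulton}, we have $\CH_0(X)\cong\CH_0(A)^G$, so that
\begin{equation}
\label{eq:rel}
x\sim y \iff \sum_{g\in G}[gx]=\sum_{g\in G}[gy] \textup{ in } \CH_0(A).
\end{equation}
In particular, the pairs with $x\sim y$ form a countable union of closed subvarieties of $A\times A$ \cite[Lem.\ 10.7]{VoisinBook}.

\begin{lem}
\label{lem:mumford}
Let $Y$ be a smooth projective variety and $\varphi,\psi\colon Y\to A$ morphisms with $\varphi(y)\sim\psi(y)$ for all $y\in Y$. Then $\varphi^*\omega=\psi^*\omega$ for all $\omega\in R$.
\end{lem}
\begin{proof}
The correspondence $\sum_g(\Gamma_{g\varphi}-\Gamma_{g\psi})$ acts as zero on $\CH_0(Y)$ by \eqref{eq:rel}. By Mumford's theorem \cite[Prop.\ 10.24]{VoisinBook}, it acts as zero on the holomorphic forms of $A$. It sends $\omega\in R$ to $|G|(\varphi^*\omega-\psi^*\omega)$.
\end{proof}

For $\xi\in V$ and $c\in\C$, the transvection $v\mapsto v+c\,\sigma(\xi,v)\xi$ pulls a form $\omega$ back to $\omega+c\,\iota_\xi\sigma\wedge\iota_\xi\omega$. Hence the closed cone
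\[
\Xi\coloneqq\{\xi\in V\mid \iota_\xi\sigma\wedge\iota_\xi\omega=0 \textup{ for all }\omega\in R\}
\]
consists of the vectors whose transvections fix $R$ pointwise. A linear automorphism of $V$ that preserves $R$ also preserves $R^2=\C\sigma$, and therefore $\Xi$.

\begin{prop}
\label{prop:tangent}
If $X$ satisfies \textup{(V$_1$)}, there is a curve $C\subset A$ whose tangent lines at smooth points lie in $\Xi$.
\end{prop}
\begin{proof}
By assumption there is a prime divisor $D\subset A$ such that each $x\in D$ is equivalent to all points of some curve in $A$. By countability, there is a subvariety $\Sigma\subset D\times A$ consisting of equivalent pairs which dominates $D$ with fibers of positive dimension. After cutting with hyperplanes, we may assume that the general fiber has dimension one. Let $Y$ be a resolution of $\Sigma$, with projections $\psi\colon Y\to D$ and $\varphi\colon Y\to A$. Lemma \ref{lem:mumford} gives $\varphi^*\omega=\psi^*\omega$ for $\omega\in R$.

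At a general point $y\in Y$, let $\nu$ span the kernel of $d\psi$ and put $\xi=d\varphi(\nu)\neq0$ and $T=d\varphi(T_yY)$. Then $\iota_\xi\omega|_T=0$ for all $\omega\in R$. The rank of $\sigma|_T$ equals that of $\psi^*\sigma$, which is $2n-2$. Since $\xi$ lies in the kernel of $\sigma|_T$, we get $\dim T=2n-1$ and $T=\xi^\perp$. Thus $\iota_\xi\omega$ vanishes on the kernel of $\iota_\xi\sigma$, which means that $\xi\in\Xi$. We take for $C$ the image under $\varphi$ of a component of a general fiber of $\psi$.
\end{proof}

The image of $G$ in $\Sp(V)$ lies in a maximal compact subgroup. We can therefore fix an antilinear map $J\colon V\to V$ commuting with $G$ such that $J^2=-1$, $\sigma(Jv,Jw)=\overline{\sigma(v,w)}$, and $\sigma(v,Jv)>0$ for $v\neq0$.

\begin{lem}
\label{lem:cone}
Assume $\Xi\neq0$. Then $\Xi=V_1\cup\dots\cup V_s$ for an orthogonal decomposition $V=V_1\oplus\dots\oplus V_s$ into non-zero symplectic subspaces. The group $G$ permutes the $V_j$, and each $V_j$ is stable under $J$ and $\End_G(V)$. Moreover, $R\subset\C[\sigma_1,\dots,\sigma_s]$.
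\end{lem}
\begin{proof}
The map $\omega\mapsto\overline{J^*\omega}$ preserves $R$, so $J\Xi=\Xi$. Transvections along vectors of $\Xi$ preserve $\Xi$. As $\Xi$ is a closed cone, this gives
\begin{equation}
\label{eq:plane}
\xi,\eta\in\Xi \textup{ and } \sigma(\xi,\eta)\neq0 \implies \C\xi+\C\eta\subset\Xi .
\end{equation}
Hence every non-zero $\xi\in\Xi$ lies in the symplectic plane $\C\xi+\C J\xi\subset\Xi$.

Let $U$ be maximal among the symplectic subspaces contained in $\Xi$. We claim that $\Xi\subset U\cup U^\perp$. Suppose that $u+w\in\Xi$ with $u\in U$ and $w\in U^\perp$ both non-zero. The transvections along $U$ generate $\Sp(U)$, which fixes $w$ and is transitive on $U\setminus\{0\}$. Therefore $U+\C w\subset\Xi$, and in particular $Jw\in\Xi$. A general vector of $U+\C w$ pairs non-trivially with $Jw$, so \eqref{eq:plane} yields $U+\C w+\C Jw\subset\Xi$. This subspace is symplectic, contradicting maximality.

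It follows that the maximal symplectic subspaces $V_j\subset\Xi$ are pairwise orthogonal and cover $\Xi$. They are stable under $J$, since $\sigma(\xi,J\xi)\ne0$ for $\xi\neq0$. They are permuted by $G$ and by the unit group of $\End_G(V)$. The latter is connected and spans $\End_G(V)$, so $\End_G(V)$ preserves each $V_j$. The sum of the $V_j$ is a $G$-stable symplectic subspace, hence equals $V$ because $\dim R^2=1$. Finally, $R$ is fixed by $\prod_j\Sp(V_j)$, and the invariants of this group in $\bigwedge^*V^\vee$ are the polynomials in the $\sigma_j$.
\end{proof}

\section{Review: Torus Quotients and Cycles on Abelian Varieties}
\subsection{Symplectic torus quotients}
\label{subsec:types}
Write $g(x)=g_0(x)+t_g$ with $g_0$ a group automorphism, and choose $o\in A$ with $|G|o=\sum_g t_g$. The identity $t_{gh}=t_g+g_0(t_h)$ shows that $|G|(g(o)-o)=0$. With $o$ as origin, all $t_g$ are thus torsion points. Translations by torsion points act trivially on $\CH_0(A)$, so the relation \eqref{eq:rel} only depends on the linear parts of the elements of $G$. The same is then true of the properties (V$_i$). From now on we assume that $G$ fixes the origin.

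Let $Q\subset\End(A)\otimes\Q$ be the image of $\Q[G]$. As $H_1(A,\C)=V\oplus\overline V$ and $\overline V\cong V^\vee\cong V$, the algebra $Q_\C$ acts faithfully on $V$. Since $\dim R^2=1$, the representation $V$ is of one of three types.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $V=W\otimes\C^2$ with $W$ irreducible and orthogonal, and $\sigma$ is the product of the symmetric form on $W$ with an area form. Here $Q_\C=\End(W)$.
\item $V$ is irreducible. Here $Q_\C=\End(V)$.
\item $V=W\oplus W^\vee$ with $W$ irreducible and $W\not\cong W^\vee$. Here $Q_\C=\End(W)\times\End(W^\vee)$, and complex conjugation exchanges the two factors.
\end{enumerate}
In all cases $Q$ is simple. Its center is $\Q$ in types (a) and (b), and an imaginary quadratic field in type (c).

We use the following facts from \cite[Ch.\ I]{KMRT}. A central simple $\Q$-algebra with a $\Q$-linear involution has exponent at most two, and hence index at most two. A symplectic involution is adjoint either to an alternating form over $\Q$ or to a hermitian form over a quaternion division algebra with its canonical involution. In both cases, an orthogonal splitting of the form writes $1$ as a sum of orthogonal self-adjoint idempotents of reduced rank two. For an orthogonal involution on a matrix algebra over $\Q$, the same holds with rank one.

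\subsection{Symmetrically distinguished cycles}
On complex abelian varieties homological and numerical equivalence agree \cite{Lieberman}. Their homological motives therefore generate a semisimple abelian category \cite{Jannsen}. The main result of \cite{OSullivan} then reads as follows.

\begin{thm}[O'Sullivan]
\label{thm:os}
Every abelian variety $A$ has a graded subalgebra $\DCH^*(A)\subset\CH^*(A)$ which maps isomorphically onto the algebra of algebraic classes in $H^*(A,\Q)$. These subalgebras are preserved by pullback and pushforward along homomorphisms.
\end{thm}

In particular, graphs of homomorphisms belong to $\DCH^*$.

\begin{lem}
\label{lem:bloch}
Let $A'$ and $A$ be abelian varieties and $\gamma\in\DCH^{\dim A}(A'\times A)$. If $\gamma^*H^*(A,\Q)$ lies in the ideal generated by $\NS(A')$, then $\gamma_*$ vanishes on $\CH_0(A')$.
\end{lem}
\begin{proof}
Choose $D_1,\dots,D_\rho\in\DCH^1(A')$ spanning $\NS(A')_\Q$. The cohomology class $[\gamma]$ lies in the image of the map $f\colon(\delta_k)_k\mapsto\sum_k\textup{pr}_1^*D_k\cdot\delta_k$, which is induced by a morphism of motives. By semisimplicity there is a morphism $f'$ with $ff'f=f$ in cohomology, so $f'[\gamma]$ is an algebraic preimage of $[\gamma]$. Lift its components to $\delta_k\in\DCH^*(A'\times A)$. By Theorem \ref{thm:os}, the equality $\gamma=\sum_k\textup{pr}_1^*D_k\cdot\delta_k$ holds in the Chow ring. The right-hand side restricts to zero on every $\{x\}\times A$.
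\end{proof}

\section{Zero-Cycles on Symplectic Torus Quotients}
\subsection{Splitting into abelian surfaces}
\label{subsec:split}
Throughout this subsection we assume that
\begin{equation}
\label{eq:hyp}
\Xi \textup{ contains the Lie algebra of a non-zero abelian subvariety of } A.
\end{equation}
Let $e_j$ be the projection onto the summand $V_j$ of Lemma \ref{lem:cone}.

\begin{lem}
\label{lem:rational}
Each $e_j$ belongs to $Q$. In particular, $V_j$ is the Lie algebra of an abelian subvariety.
\end{lem}
\begin{proof}
The commutant of $G$ in $\End_\R(V)$ is $\End_G(V)\oplus J\,\End_G(V)$. It commutes with $e_j$ by Lemma \ref{lem:cone}, so $e_j\in Q_\R$ by the double commutant theorem.

Let $A_j$ be the largest abelian subvariety whose Lie algebra lies in $V_j$, and let $A''=\sum_jA_j$. Then $A''$ is $G$-stable, and it is non-zero by \eqref{eq:hyp}. The simple algebra $Q$ acts faithfully on $H_1(A'',\Q)=\bigoplus_jH_1(A_j,\Q)$. On $H_1(A'',\R)$ the element $e_j$ acts as the projection onto the $j$-th summand, which is a rational endomorphism. Hence $e_j\in Q$.
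\end{proof}

Let $*$ denote the adjoint with respect to $\sigma$. It preserves $Q$, since $g^*=g^{-1}$, and it fixes the $e_j$. In type (c) we need a larger algebra.

\begin{lem}
\label{lem:algebra}
There is a central simple $\Q$-algebra $P$, stable under $*$, such that $Q\subset P\subset\End(A)\otimes\Q$. In type \textup{(a)} we have $P=Q$, and in types \textup{(b)} and \textup{(c)} we have $P_\C=\End(V)$.
\end{lem}
\begin{proof}
In types (a) and (b) take $P=Q$. In type (c), the algebra $E=\End_G(H_1(A,\Q))$ is a quaternion algebra, possibly split, over the center $K$ of $Q$. A $G$-invariant polarization defines an involution $\dagger$ of $E$ which induces complex conjugation on $K$. It commutes with the canonical involution $x\mapsto\bar x$ of $E$. By Galois descent,
\[
E_0\coloneqq\{x\in E\mid x^\dagger=\bar x\}
\]
is a quaternion algebra over $\Q$.

The complex structure $I\in E_\R$ satisfies $I^\dagger=-I$. Since $W$ occurs once in $V$ and once in $\overline V$, the reduced trace of $I$ is zero, and so $\bar I=-I$. Thus $I\in E_0\otimes\R$. Let $P$ be the commutant of $E_0$ in $\End(H_1(A,\Q))$. It is central simple of degree $2n$, contains $Q$, and commutes with $I$. Hence $P\subset\End(A)\otimes\Q$, and $P_\C\to\End(V)$ is an isomorphism for dimension reasons.

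A symplectic involution of $P_\C$ which inverts the elements of $G$ is adjoint to a $G$-invariant alternating form. So $*$ is the only such involution. It therefore commutes with $\textup{Aut}(\C/\Q)$ and preserves $P$.
\end{proof}

\begin{lem}
\label{lem:surfaces}
There are orthogonal self-adjoint idempotents $f_1,\dots,f_n\in P$ with $\dim f_aV=2$ such that each $e_j$ is a sum of some of them.
\end{lem}
\begin{proof}
In types (b) and (c), apply the facts recalled in Section \ref{subsec:types} to the algebras $e_jPe_j$. In type (a) the involution is orthogonal, and the same argument works once we know that $Q$ is a matrix algebra over $\Q$.

Write $V_1=W_1\otimes\C^2$ with $W_1=e_1W$, and let $G_1\subset G$ be its stabilizer. Choose a volume form on $W_1$ and a non-zero linear form $\ell$ on $\C^2$. Let $\omega_1$ be the pullback of the volume form along $e_1\otimes\ell\colon V\to W_1$. Suppose that $G_1$ acts on $W_1$ with determinant one. Then the sum of the $G/G_1$-translates of $\omega_1$ is an element of $R$ of positive degree, and it agrees with $\omega_1$ on $V_1$. It is therefore non-zero on the isotropic subspace $W_1\otimes u\subset V_1$ whenever $\ell(u)\neq0$. This contradicts $R\subset\C[\sigma_1,\dots,\sigma_s]$.

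Hence some $g\in G_1$ acts on $W_1$ as an orthogonal transformation of determinant $-1$, and its eigenvalue $-1$ has odd multiplicity on $W_1$. The projector of $W$ onto $\ker(g+1)$ is a polynomial in $g$ with rational coefficients. Its product with $e_1$ is an idempotent of $Q$ of odd rank. The index of $Q$ divides this rank and is at most two, so it equals one.
\end{proof}

Let $B_a\subset A$ be the abelian surface with Lie algebra $f_aV$. Addition defines an isogeny
\[
\pi\colon A'\coloneqq B_1\times\dots\times B_n\to A.
\]
Denote by $\varepsilon_a$ the involution of $A'$ which is $-1$ on $B_a$ and the identity on the other factors. Under $\pi$ it corresponds to $1-2f_a\in P^\times$. This element lies in $\prod_j\Sp(V_j)$, so it fixes $R$ pointwise. It need not belong to $G$, but it behaves on zero-cycles as if it did.

\begin{prop}
\label{prop:kummer}
For all $x\in A'$ and all $a$ we have $\pi(x)\sim\pi(\varepsilon_ax)$. Hence the pushforward $\CH_0(A')\to\CH_0(X)$ factors through
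\[
\CH_0\bigl(B_1/{\pm1}\times\dots\times B_n/{\pm1}\bigr).
\]
\end{prop}
\begin{proof}
Write $H^1(A,\C)=M\otimes U$, where $P_\C$ acts irreducibly on $M$ and trivially on $U$. The Hodge decomposition comes from a splitting $U=U^{1,0}\oplus U^{0,1}$ into subspaces of dimension $r$. Here $r=2$ in type (a), and $r=1$ otherwise. In terms of Schur functors, Cauchy's formula reads
\[
H^*(A,\C)=\bigoplus_\lambda \mathbb S_{\lambda'}M\otimes \mathbb S_\lambda U=H'\oplus H''.
\]
Here $\lambda'$ is the transposed partition, $H'$ collects the terms for which $\lambda$ has at most $r$ rows, and $H''$ collects the others. The group $P^\times$ acts through the factors $\mathbb S_{\lambda'}M$.

For $\lambda$ with at most $r$ rows we have $\mathbb S_\lambda U^{1,0}\neq0$ and $(\mathbb S_{\lambda'}M)^G\otimes \mathbb S_\lambda U^{1,0}\subset R$. Therefore $1-2f_a$ acts trivially on $(\mathbb S_{\lambda'}M)^G$, and hence on $(H')^G$.

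Next, there is a non-degenerate $\theta\in\bigwedge^2U$ such that
\begin{equation}
\label{eq:ns}
\Sym^2M\otimes\theta\subset\NS(A)_\C .
\end{equation}
Indeed, in type (a) we have $P\cong M_n(\Q)$, so $A$ is isogenous to $B_1^n$ and $U=H^1(B_1,\C)$. Take for $\theta$ an ample class on $B_1$. Its pullbacks along the maps $B_1^n\to B_1$ given by integer vectors span $\Sym^2M\otimes\theta$. If $r=1$, let $\theta$ generate $\bigwedge^2U$. The representation $H^2(A,\C)$ of the algebraic group $P^\times$ has two isotypic components, whose simple constituents $\Sym^2M$ and $\bigwedge^2M$ have different dimensions. So the component $\Sym^2M\otimes\theta$ is defined over $\Q$. It is of type $(1,1)$, and \eqref{eq:ns} follows from the Lefschetz theorem on $(1,1)$-classes.

Since $\bigwedge^{r+1}U=\theta\wedge\bigwedge^{r-1}U$, the inclusion \eqref{eq:ns} shows that all products
\[
(m\otimes u_1)\wedge\dots\wedge(m\otimes u_{r+1}),\qquad m\in M,\ u_i\in U,
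\]
lie in the ideal generated by $\NS(A)$. The summand $\mathbb S_{\lambda'}M\otimes \mathbb S_\lambda U$ is spanned by the highest weight vectors $\bigwedge_{(i,k)\in\lambda}(m_k\otimes u_i)$, where $(m_k)$ and $(u_i)$ run through all bases of $M$ and $U$, and $i$ is the row index. If $\lambda$ has more than $r$ rows, then each of these vectors is divisible by a product as above. Thus $H''$ lies in the ideal generated by $\NS(A)$.

Now consider
\[
\gamma\coloneqq\sum_{g\in G}\bigl(\Gamma_{g\pi}-\Gamma_{g\pi\varepsilon_a}\bigr)\in\DCH^{2n}(A'\times A).
\]
The image of $\gamma^*$ is $(1-\varepsilon_a^*)\pi^*H^*(A,\C)^G$, which by the above is contained in $\pi^*H''$. Lemma \ref{lem:bloch} gives $\gamma_*[x]=0$, and by \eqref{eq:rel} this is the first assertion. The second follows because $\CH_0$ of the product of Kummer surfaces is the space of coinvariants of $\CH_0(A')$ under the $\varepsilon_a$.
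\end{proof}

\subsection{The criterion}
\begin{thm}
\label{thm:main}
Conditions \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem \ref{thm:intro} are equivalent. If they hold, then for each $0\le i\le n$ the subvarieties of codimension $i$ covered by $i$-dimensional constant cycle subvarieties are Zariski dense in $X$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii).

Assume (ii), and let $C$ be the curve of Proposition \ref{prop:tangent}. By Lemma \ref{lem:cone} and the irreducibility of $C$, all its tangent lines lie in a single $V_j$. They span the Lie algebra of the abelian subvariety generated by $C-C$. So \eqref{eq:hyp} holds, and Lemmas \ref{lem:cone} and \ref{lem:rational} give (iii).

Assume (iii). A transvection along a vector of one of the given summands fixes all components of $\sigma$. These summands are therefore contained in $\Xi$, so \eqref{eq:hyp} holds and Section \ref{subsec:split} applies.

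Each $B_a$ is isogenous to a product of elliptic curves or to the Jacobian of a curve of genus two. The image of an elliptic factor, respectively of a symmetric theta divisor, is a curve $C_a\subset B_a$ whose image in $B_a/{\pm1}$ is rational. Put
\[
Z_i\coloneqq C_1\times\dots\times C_i\times B_{i+1}\times\dots\times B_n\subset A'.
\]
By Proposition \ref{prop:kummer}, the finite map $p\circ\pi$ sends each $C_1\times\dots\times C_i\times\{b\}$ onto a constant cycle subvariety of dimension $i$. Thus $p(\pi(Z_i))$ has codimension $i$ and lies in $S_iX$, which proves (i). The same holds for every translate of $Z_i$ by a torsion point, and this gives the density statement.
\end{proof}

One cannot always take $s=1$ in (iii). For example, let $G=\{\pm1\}^n\rtimes\Z/n\Z$ act on the $n$-th power of an abelian surface, with $n\ge4$. Then (iii) holds with $s=n$, but the invariant form $\sum_j\sigma_j\sigma_{j+1}$ is not a multiple of $\sigma^2$.

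\begin{cor}
\label{cor:four}
All the properties \textup{(V$_i$)} hold if $\dim X=4$. They also hold for $X=(B\otimes L)/G$, where $B$ is an abelian surface and $G$ is the Weyl group of an irreducible root system with root lattice $L$.
\end{cor}
\begin{proof}
In both cases we show that $R=\C[\sigma]$. In dimension four this follows from $R^3=\sigma\wedge R^1=0$. For a Weyl group of rank $n$, the representations $\bigwedge^kL_\C$ are irreducible, self-dual, and pairwise non-isomorphic \cite[Ch.\ V, \S2, Ex.\ 3]{Bourbaki}. Hence $R\cong(\bigwedge^*L_\C\otimes\bigwedge^*L_\C)^G$ has dimension $n+1$.
\end{proof}

\begin{cor}
\label{cor:isv}
Let $Y$ be a projective irreducible symplectic variety which is birational to the quotient $X$ of an abelian variety by a finite group. Then $Y$ satisfies \textup{(V$_i$)} for all $i$.
\end{cor}
\begin{proof}
Let $\widetilde X$ be a common resolution of $X$ and $Y$. Its holomorphic forms are the invariant forms on the abelian variety. By \cite{GKKP} they are also the reflexive forms on $Y$, and these are the polynomials in the symplectic form. So $X$ is a symplectic torus quotient with $R=\C[\sigma]$.

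The fibers of $\widetilde X\to X$ are rationally chain connected \cite{HaconMcKernan}, so $\CH_0(\widetilde X)\cong\CH_0(X)$. Hence two points of a common open subset of $\widetilde X$, $X$, and $Y$ which are rationally equivalent in $X$ are so in $Y$. By Theorem \ref{thm:main}, the required subvarieties of $X$ can be chosen to meet this open subset. Their proper transforms in $Y$ give the assertion.
\end{proof}

\subsection{Counterexamples}
Let $B$ be an abelian surface, $L$ a lattice of rank $n\geq 2$, and $G\subset\GL(L)$ a finite group acting irreducibly on $L_\C$. Then $X=(B\otimes L)/G$ is a symplectic torus quotient of type (a). If $G$ contains no reflection, then every non-trivial element has age at least two, and $X$ is terminal by the Reid--Tai criterion.

Put $\Lambda=H_1(B\otimes L,\Z)$. By \cite{Armstrong}, $\pi_1(X)$ is the quotient of $\Lambda\rtimes G$ by the subgroup generated by the elements with a fixed point in $V$. So $X$ is simply connected if the subgroups $\Lambda\cap(1-g)V$ generate $\Lambda$.

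\begin{prop}
\label{prop:alt}
Let $n\ge3$, and let the alternating group $G=\mathfrak A_{n+1}$ act on the root lattice $L$ of type $A_n$. Then $X=(B\otimes L)/G$ is simply connected and terminal, and it does not satisfy \textup{(V$_1$)}.
\end{prop}
\begin{proof}
The group acts irreducibly on $L_\C$ and contains no reflection. The subgroups $\Lambda\cap(1-g)V$ attached to the three-cycles generate $\Lambda$. By Proposition \ref{prop:tangent}, it remains to show that $\Xi=0$.

Let $0\neq\xi\in V=L_\C\otimes\C^2$, and choose a linear form $\ell$ on $\C^2$ with $(1\otimes\ell)(\xi)\neq0$. Since $G\subset\textup{SL}(L)$, the pullback $\omega$ of a volume form along $1\otimes\ell\colon V\to L_\C$ belongs to $R$. The form $\iota_\xi\omega$ is non-zero and is pulled back from $L_\C$. The kernel of $1\otimes\ell$ is Lagrangian and does not contain $\xi$, so $\iota_\xi\sigma$ is non-zero on it. Therefore $\iota_\xi\sigma\wedge\iota_\xi\omega\neq0$.
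\end{proof}

This variety is a double cover of $(B\otimes L)/\mathfrak S_{n+1}$, which is birational to a generalized Kummer variety. So Voisin's conjecture is not preserved by quasi-étale covers, even among primitive symplectic varieties.

To rule out constant cycle Lagrangians we use a group with many more invariant forms. Let $\mathcal P_m$ be the set of $m$-fold Kronecker products of the matrices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Its elements are orthogonal matrices, each of them symmetric or skew-symmetric, and any two commute up to sign. They form an orthogonal basis of $M_{2^m}(\C)$ for the Hilbert--Schmidt inner product.

\begin{thm}
\label{thm:small}
Let $n=2^m\ge 8$ and $G=\pm\mathcal P_m\subset\GL_n(\Z)$. Then $X=B^n/G$ is a simply connected, terminal symplectic torus quotient. Every constant cycle subvariety of $X$ of dimension $k$ satisfies
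\[
k(k-1)\le 4n-2.
\]
In particular, $k<2\sqrt n+1<n$, and $S_nX$ is empty.
\end{thm}
\begin{proof}
The group $G$ spans $M_n(\C)$, so it acts irreducibly. It contains $-1$, and its non-central elements have trace zero and hence are not reflections. This gives the first assertion.

Identify $V=\C^n\otimes\C^2$ with $\C^{N}$, where $N=2n$, and two-forms with skew-symmetric matrices. Let $\mathcal S\subset\mathcal P_{m+1}$ be the subset of skew-symmetric elements. It has $N(N-1)/2$ elements, and the matrices $\omega/\sqrt N$ with $\omega\in\mathcal S$ form an orthonormal basis of $\bigwedge^2V^\vee$. Each $g\in G$ sends $\omega\in\mathcal S$ to $\pm\omega$. Thus $\omega\wedge\omega\in R$.

Let $F\subset X$ be a constant cycle subvariety of dimension $k$. Choose a component of $p^{-1}(F)$ dominating $F$, and let $T\subset V$ be its tangent space at a general point. Apply Lemma \ref{lem:mumford} to a resolution of this component and a constant map. It shows that $(\omega\wedge\omega)|_T=0$, so $\omega|_T$ has rank at most two for every $\omega\in\mathcal S$.

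Let $\Pi$ be the hermitian projection of $\C^N$ onto $T$. The map $\omega\mapsto\Pi^{t}\omega\Pi$ is an orthogonal projection of $\bigwedge^2V^\vee$ of rank $k(k-1)/2$. For $\omega\in\mathcal S$, the matrix $\Pi^t\omega\Pi$ has rank at most two and operator norm at most one. The square of its Hilbert--Schmidt norm is therefore at most two. Computing the trace of the projection in our orthonormal basis, we obtain
\[
\frac{k(k-1)}2=\frac1N\sum_{\omega\in\mathcal S}\Vert\Pi^t\omega\Pi\Vert^2\le\frac2N\cdot\frac{N(N-1)}2=2n-1. \qedhere
\]
\end{proof}

If $B=E\times E'$ is a product of elliptic curves, then the projection $X\to E^n/G$ is a Lagrangian fibration with general fiber $(E')^n$. This completes the proof of the statements in the introduction.

Theorem \ref{thm:main} decides the conjunction of all the properties (V$_i$). We do not know a criterion for (V$_n$) alone. In particular, we do not know whether the varieties of Proposition \ref{prop:alt} contain a constant cycle Lagrangian when $B$ is very general.

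\end{document}
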